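\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\uH}{\underline{H}}
\newcommand{\la}{\lambda}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{A short proof of the categorification of integral Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
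We give a short proof of the theorem of Khovanov, Mazorchuk and Stroppel that
projective-injective modules in parabolic category $\cO$ for $\mathfrak{sl}_n$
categorify the integral Specht modules of the symmetric group and its Hecke
algebra. It requires no prior knowledge of the Kazhdan-Lusztig cells of $S_n$
or of their cell modules.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of the categorification of Specht modules found
by Khovanov, Mazorchuk and Stroppel (\cite{KMS}). Let $\mu$ be a composition of
$n$, let $\la$ be the partition obtained by sorting its parts, and let $\la'$ be
the transpose of $\la$. The partition $\la'$ labels an integral Specht module
$\cS(\la')$ for the symmetric group $S_n$, which deforms to a module $\tS(\la')$
for the Hecke algebra $\cH_n$.

The composition $\mu$ also labels a parabolic subcategory $\cO_0^\mu$ of the
principal block of category $\cO$ for $\mathfrak{sl}_n(\mathbb{C})$. The main
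result of \cite{KMS}, restated in Theorems~\ref{t1} and~\ref{t2} below, says that
the projective-injective modules of $\cO_0^\mu$, acted on by translation functors,
categorify $\cS(\la')$ with its Kazhdan-Lusztig basis. Their graded lifts
categorify $\tS(\la')$.

The proof in \cite{KMS} computes the action by means of the Kazhdan-Lusztig
theorem and relies on three further results. These are Irving's classification
of projective-injective modules (\cite{Ir}), the irreducibility of cell modules in
type $A$ (\cite[Theorem~1.4]{KL}), which rests on star operations and the
Robinson-Schensted correspondence, and Naruse's comparison of cell modules with
Specht modules (\cite[Theorem~4.1]{Na}). For the comparison over $\Z[v,v^{-1}]$ see
McDonough and Pallikaros (\cite[Theorem~3.5]{MP}), and the related work of Mathas
(\cite{Mat1}) and Geck (\cite{Ge}). Brundan and Kleshchev (\cite{BrK}) study
projective-injective modules through canonical bases and cyclotomic Hecke
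algebras. Most recently, Pylyavskyy (\cite{Py}) has identified the cell modules of
all positive bases of $\mathbb{R}[S_n]$, using star operations, dual equivalence
and quasisymmetric functions.

Our proof uses none of these three results and none of these tools. The
symmetrizer of the Young subgroup $S_{\la'}$ is the class of a projective functor.
By the pigeonhole principle this functor vanishes on $\cO_0^\kappa$ whenever
$\kappa$ strictly dominates $\la$. Hence so does every direct summand of a product
of projective functors in which it is a factor. Applied to the dominant
generalized Verma module of $\cO_0^\mu$, these summands give projective modules,
and the vanishing forces their classes into the rational Specht module. The span
of these classes contains the integral Specht module, and a comparison of ranks
gives equality. The irreducibility of the relevant cell module and its
identification over $\Z[v,v^{-1}]$ are then consequences.

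We quote only textbook facts on $\Q[S_n]$ and general properties of projective
functors which hold in every Lie type. The latter include the Kazhdan-Lusztig
theorem, which is needed only for the grading and to recognize the basis and its
index set (Remark~\ref{r2}). Isolating an irreducible module between an induced
trivial and an induced sign module goes back to Young; see \cite{Mat1,MP,Ge} for
this idea in the theory of cells and \cite{KMS2} for a categorical discussion.
Ideals spanned by part of a positive basis are also a standard tool
(\cite{KL,KiM}). What we add is the observation that these two ideas together
already prove the theorem.

Sections~\ref{s2} and~\ref{s3} fix the setting and contain one elementary lemma.
Both theorems are proved in Section~\ref{s4}, and Irving's classification is
recovered at the end. The group $S_n$ and the algebra $\cH_n$ act on the right
throughout.

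\section{Categorification of modules over the Hecke algebra}\label{s2}

For an abelian category $\mathcal{B}$, let $K_0(\mathcal{B})$ be its Grothendieck
group and $K_0^P(\mathcal{B})$ the subgroup spanned by the classes of projective
objects.

\begin{definition}[\cite{KMS}]\label{d1}
Let $A$ be a ring with a $\Z$-basis $\{a_i\}$ satisfying
$a_ia_j=\sum_k c_{ij}^ka_k$ with $c_{ij}^k\geq 0$. Suppose that $\mathcal{B}$ carries
exact endofunctors $F_i$ with $F_jF_i\cong\bigoplus_k F_k^{\oplus c_{ij}^k}$. Their
action on $K_0(\mathcal{B})$ \emph{categorifies} an $A$-module $B$ if there is an
isomorphism $K_0(\mathcal{B})\cong B$ under which each $F_i$ acts as $a_i$. If the
$F_i$ preserve projectives, the same terminology applies to $K_0^P(\mathcal{B})$.
\end{definition}

Put $\A=\Z[v,v^{-1}]$ and $s_i=(i,i+1)$, and let $l$ be the length function on
$S_n$. The $\A$-algebra $\cH_n$ has the basis $H_w$, $w\in S_n$, with
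$H_xH_y=H_{xy}$ when lengths add and $H_s^2=1+(v^{-1}-v)H_s$ for simple
reflections $s$. (The opposite sign is printed in \cite{KMS}. The sign here is
the one for which $H_s+v$ is the class of a translation functor.) Setting $v=1$
gives $\Z[S_n]$.

Let $\uH_w\in H_w+\sum_{y<w}v\Z[v]H_y$ be the Kazhdan-Lusztig basis
(\cite{KL,So}), and write $\uH_x\uH_y=\sum_w h_{x,y}^w\uH_w$. We apply
Definition~\ref{d1} to the basis $\{v^k\uH_w\}$ of $\cH_n$ and to its specialization
in $\Z[S_n]$. We have $\uH_s=H_s+v$ and
\begin{equation}\label{mult}
\uH_x\uH_s=
\begin{cases}
(v+v^{-1})\uH_x, & xs<x,\\
\sum_{y:\,ys<y}m(x,y)\uH_y, & xs>x,
\end{cases}
\end{equation}
where $m(x,y)=m(y,x)\in\Z$ is the Kazhdan-Lusztig $\mu$-function. If $u$ is the
longest element of a Young subgroup $S_\nu$, then
\begin{equation}\label{sym}
\uH_u=\sum_{x\in S_\nu}v^{l(u)-l(x)}H_x,\qquad
H_s\uH_u=v^{-1}\uH_u\quad\text{for simple }s\in S_\nu .
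\end{equation}

\section{Words, Specht modules and parabolic category $\cO$}\label{s3}

For a composition $\mu$, let $S(\mu)$ be the set of shortest representatives of
the cosets $S_\mu\backslash S_n$, and let $w_\mu$ be its longest element. Let
$N^\mu=\A\otimes_{\cH_\mu}\cH_n$ be the induced sign module. Here $\cH_\mu$ is the
Hecke algebra of $S_\mu$, and its generators $H_s$ act on $\A$ by $-v$.

A \emph{word of content $\mu$} is a sequence $a=(a_1,\dots,a_n)$ in which each letter
$j$ occurs $\mu_j$ times. The group $S_n$ acts on words by permuting places. We
denote the basis vector $1\otimes H_w$, $w\in S(\mu)$, of $N^\mu$ by the word obtained
by applying $w$ to the weakly increasing word. Then
\begin{equation}\label{words}
aH_{s_i}=
\begin{cases}
as_i, & a_i<a_{i+1},\\
-v\,a, & a_i=a_{i+1},\\
as_i+(v^{-1}-v)\,a, & a_i>a_{i+1}.
\end{cases}
\end{equation}

From now on fix $\mu$ and the associated partition $\la$. Choose $g\in S_n$ which
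maps the blocks of $\mu$ onto those of $\la$ and is increasing on each block. For
simple $s\in S_\mu$ the reflection $gsg^{-1}\in S_\la$ is simple, and
$H_gH_s=H_{gsg^{-1}}H_g$. So $1\otimes h\mapsto 1\otimes H_gh$ is an isomorphism
$N^\mu\cong N^\la$, by which we identify these two modules.

Put $\nu=\la'$, let $u$ be the longest element of $S_\nu$, and consider in $N^\la$
\[
c=(1,2,\dots,\nu_1,\;1,2,\dots,\nu_2,\;\dots),\qquad
z=c\,\uH_u=\sum_{x\in S_\nu}v^{l(u)-l(x)}\,cx .
\]
The \emph{Specht module} is $\tS(\la')=z\cH_n\subset N^\la$, and $\cS(\la')$ is its
image under $v\mapsto 1$. This is the realization by column tabloids, as in
\cite[Section~7.4]{Fu}. Remark~\ref{r1} compares it with the other usual
definitions.

A subscript $\Q$ means that we set $v=1$ and extend scalars to $\Q$. After a twist
by the sign character, $N^\la_\Q$ becomes the permutation module on
$\la$-tabloids, and $\pm z$ becomes a polytabloid. Write $\rhd$ for strict
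dominance and $f^\la$ for the number of standard tableaux of shape $\la$. The
classical theory (\cite[Theorems~4.12, 4.13 and~8.4]{Ja}) then reads as follows.
\begin{itemize}
\item[(Y)] The module $\cS(\la')_\Q$ is irreducible of dimension $f^\la$, and
$N^\la_\Q=\cS(\la')_\Q\oplus U$, where $U$ is isomorphic to a direct sum of modules
$\cS(\kappa')_\Q\subset N^\kappa_\Q$ with $\kappa\rhd\la$.
\end{itemize}
Over $\A$ we need only the next lemma. Its arguments are standard (compare
\cite{Ja,DJ}).

\begin{lemma}\label{l1}
{\rm (a)} We have $N^\kappa\uH_u=0$ for all partitions $\kappa\rhd\la$, and
$N^\la\uH_u=\A z$.

{\rm (b)} The module $\tS(\la')$ contains a free $\A$-submodule $Z$ of rank $f^\la$
such that $N^\la/Z$ is free over $\A$.
\end{lemma}

\begin{proof}
(a) Cut a word $a$ of content $\kappa$ into segments of lengths
$\nu_1,\nu_2,\dots$. By \eqref{sym} and \eqref{words}, permuting the letters of a
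segment multiplies $a\uH_u$ by a power of $v$, and two equal neighbours in a
segment give $(v+v^{-1})a\uH_u=0$. So if $a\uH_u\neq0$, no segment repeats a letter.
Counting the letters $\leq k$ then gives
\begin{equation}\label{count}
\kappa_1+\dots+\kappa_k\leq\sum_j\min(k,\nu_j)=\la_1+\dots+\la_k
\qquad\text{for all }k.
\end{equation}
This excludes $\kappa\rhd\la$. If $\kappa=\la$, equality for $k=\nu_j$ shows that the
$j$-th segment consists of $1,\dots,\nu_j$. Hence $a\uH_u\in\A z$.

(b) For a standard tableau $t$ of shape $\la$, let $a(t)$ be the word whose $i$-th
letter is the number of the row containing $i$. Say that $p\in N^\la$ \emph{starts
with} a word $a$ if $p-a$ is a combination of words with more inversions than $a$.
We find $p_t\in\tS(\la')$ starting with $a(t)$, by descending induction on the
number of inversions of $a(t)$.

If $t$ is filled column by column, then $a(t)=c$ and we take $p_t=v^{-l(u)}z$.
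Otherwise some entry $i+1$ lies in a column to the left of $i$, and hence in a
lower row. Exchanging these entries gives a standard tableau $t'$ whose word has
one more inversion. By \eqref{words}, $p_t=p_{t'}H_{s_i}$ starts with $a(t)$.

By unitriangularity, the $p_t$ together with the words not of the form $a(t)$ are a
basis of $N^\la$. Let $Z$ be the span of the $p_t$.
\end{proof}

Let $\cO_0$ be the principal block of $\cO$ for $\mathfrak{sl}_n(\mathbb{C})$. Its
subcategory $\cO_0^\mu$ consists of the modules which are locally finite for the
standard parabolic subalgebra $\mathfrak{p}_\mu$ with block sizes $\mu$. The
generalized Verma modules $\Delta^\mu(w)$ and their projective covers $P^\mu(w)$ in
$\cO_0^\mu$ are indexed by $w\in S(\mu)$, with $\Delta^\mu(e)$ dominant. Let $\theta_w$,
$w\in S_n$, be the indecomposable projective endofunctors of $\cO_0$ (\cite{BG}). In
particular $\theta_e$ is the identity, and $\theta_i=\theta_{s_i}$ is translation
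through the $s_i$-wall.

The Koszul grading gives graded versions of these categories and functors
(\cite{BGS,St}). We mark graded categories by a superscript $gr$. We use the
standard lifts, so that $\Delta^\mu(w)$ and $P^\mu(w)$ have their heads in degree zero.
The shift $\langle1\rangle$ raises degrees by one, and for $h=\sum_k n_kv^k$ with
$n_k\geq0$ we put $X^{\oplus h}=\bigoplus_kX\langle k\rangle^{\oplus n_k}$.

The following general facts hold for every composition $\mu$. See
\cite{BG,RC,BGS,St} and the accounts in \cite{Hu,Maz}. The appearance of $\uH_w$ in
them is the Kazhdan-Lusztig theorem (\cite{BB,BK}).
\begin{itemize}
\item[(O1)] The functor $\theta_w$ is exact, preserves $\cO_0^{\mu,gr}$, and is left and
right adjoint to $\theta_{w^{-1}}$. Moreover,
$\theta_y\theta_x\cong\bigoplus_w\theta_w^{\oplus h_{x,y}^w}$.
\item[(O2)] The map $[\Delta^\mu(w)\langle k\rangle]\mapsto v^k\otimes H_w$ identifies
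$K_0(\cO_0^{\mu,gr})$ with $N^\mu$, and each $\theta_x$ acts as $\uH_x$.
\item[(O3)] The module $\theta_w\Delta^\mu(e)$ is $P^\mu(w)$ if $w\in S(\mu)$, and is zero
otherwise.
\item[(O4)] The $P^\mu(w)$ have generalized Verma flags, and their classes form an
$\A$-basis of $N^\mu$. The ungraded flag multiplicities form a unitriangular matrix
$D$, and the Cartan matrix of $\cO_0^\mu$ is $DD^{T}$.
\end{itemize}
Forgetting the grading gives the same statements with $v=1$.

Write $x\leq_R y$ if $h_{x,b}^y\neq0$ for some $b$, that is, if $\theta_y$ is a summand
of some $\theta_b\theta_x$ as an ungraded functor. The equivalence classes $\cR(w)$ of
this preorder are the \emph{right cells}. By (O3), if $x\leq_Ry$ and $y\in S(\mu)$, then
$x\in S(\mu)$. In particular $\cR(w_\mu)\subset S(\mu)$.

The \emph{cell module} of a right cell $\cR$ has an $\A$-basis indexed by $\cR$, in which
$\uH_b$ acts by the matrix $(h_{x,b}^y)_{x,y\in\cR}$. The \emph{Kazhdan-Lusztig basis} of a
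Specht module is the image of such a basis under an isomorphism from a cell
module. As in \cite{KMS}, the cell will be $\cR(w_\mu)$. We do not assume that an
isomorphism exists; this is part of what we prove.

\section{The categorification theorems}\label{s4}

Let $P_\mu$ be the direct sum of the $P^\mu(w)$ with $w\in\cR(w_\mu)$. The cokernels of
morphisms in $\add(P_\mu)$ form a full subcategory $\cC_\mu$ of $\cO_0^\mu$. It is
abelian, since $\Hom(P_\mu,-)$ identifies it with the category of
finite-dimensional $\End(P_\mu)$-modules (\cite[Section~5]{Au}). Its indecomposable
projectives are the $P^\mu(w)$, $w\in\cR(w_\mu)$, and we write $\bar L(w)$ for their
simple heads in $\cC_\mu$. The category $\cC_\mu^{gr}$ is defined in the same way from
all shifts of $P_\mu$.

\begin{theorem}[{\cite[Theorem~1]{KMS}}]\label{t1}
The functors $\theta_w$ restrict to exact endofunctors of $\cC_\mu$ and make
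$K_0(\cC_\mu)$ an $S_n$-module, with $\theta_i$ acting as $1+s_i$. Their action on
$K_0^P(\cC_\mu)$ categorifies $\cS(\la')$, and the classes of the indecomposable
projectives form its Kazhdan-Lusztig basis.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{KMS}}]\label{t2}
The functors $\theta_w\langle k\rangle$ restrict to exact endofunctors of
$\cC_\mu^{gr}$. They make $K_0(\cC_\mu^{gr})$ the $\cH_n$-module of an $S_n$-graph, with
$\theta_i$ acting as $H_{s_i}+v$ and $\langle1\rangle$ as $v$. Their action on
$K_0^P(\cC_\mu^{gr})$ categorifies $\tS(\la')$, and the classes of the indecomposable
projectives with head in degree zero form its Kazhdan-Lusztig basis.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
Let $J$ be the set of all $w\in S_n$ such that $\theta_w$ is, up to shift, a direct
summand of $\theta_y\theta_u\theta_x$ for some $x,y\in S_n$. Put
\[
R=J\cap S(\mu),\qquad V=\bigoplus_{w\in R}\A\,[P^\mu(w)]\subset N^\mu .
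\]
The set $J$ is closed upwards under $\leq_R$. So (O1) and (O3) give
\begin{equation}\label{act}
\theta_bP^\mu(x)\cong\bigoplus_{y\in R}P^\mu(y)^{\oplus h_{x,b}^y}
\qquad(x\in R,\ b\in S_n).
\end{equation}

\smallskip
\noindent\emph{Step 1: $|R|\leq f^\la$.}
In this step we forget the grading. Let $\kappa\rhd\la$. For $M\in\cO_0^\kappa$ we have
$[\theta_uM]=0$ by Lemma~\ref{l1}(a), and so $\theta_uM=0$, as this module has finite
length. Every $\theta_x$ preserves $\cO_0^\kappa$. Hence $\theta_y\theta_u\theta_x$ vanishes on
$\cO_0^\kappa$, and so do its direct summands. Thus $N_\Q^\kappa\uH_w=0$ for all $w\in J$
and all $\kappa\rhd\la$. By (Y) this gives $U\uH_w=0$, and therefore
\[
[P^\mu(w)]=[\Delta^\mu(e)]\,\uH_w\in\bigl(\cS(\la')_\Q\oplus U\bigr)\uH_w
\subset\cS(\la')_\Q\qquad(w\in R).
\]
These classes are linearly independent, so there are at most $f^\la$ of them.

\smallskip
\noindent\emph{Step 2: $V=\tS(\la')$.}
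The class $[\Delta^\mu(e)]$ generates $N^\mu$. By Lemma~\ref{l1}(a), the module
$\tS(\la')$ is therefore spanned by the elements
\[
[\Delta^\mu(e)]\,\uH_x\uH_u\uH_y=[\theta_y\theta_u\theta_x\Delta^\mu(e)],
\]
which lie in $V$ by (O3). So $Z\subset\tS(\la')\subset V$, with $Z$ as in
Lemma~\ref{l1}(b). By Step~1 the rank of $V$ does not exceed that of $Z$. Hence $V/Z$
is a torsion submodule of the free $\A$-module $N^\mu/Z$, and so $Z=\tS(\la')=V$.
Setting $v=1$, we see also that the ungraded classes $[P^\mu(w)]$, $w\in R$, form a
$\Z$-basis of $\cS(\la')$.

\smallskip
\noindent\emph{Step 3: $R=\cR(w_\mu)$.}
Let $x\in R$. The class of $P^\mu(x)$ generates the irreducible module $\cS(\la')_\Q$,
so \eqref{act} shows that $x\leq_Ry$ for every $y\in R$. Thus $R$ lies in a single
right cell. Like every element of $S(\mu)$, the element $x$ satisfies $w_\mu=xb$ with
$l(w_\mu)=l(x)+l(b)$. Then $h_{x,b}^{w_\mu}=1$, so $w_\mu\in R$ and $R\subset\cR(w_\mu)$.
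Conversely $\cR(w_\mu)\subset J\cap S(\mu)$, since $J$ is closed upwards.

Formula \eqref{act} now says that $V=\tS(\la')$ is the cell module of $\cR(w_\mu)$, and
that the classes $[P^\mu(w)]$, $w\in R$, are its Kazhdan-Lusztig basis.

\smallskip
\noindent\emph{Step 4: passage to $\cC_\mu$.}
By \eqref{act}, the $\theta_b$ preserve $\add(P_\mu)$, and hence $\cC_\mu$. The adjunctions
in (O1) restrict to this full subcategory, so the $\theta_b$ are exact for its own
abelian structure. The same holds for $\cC_\mu^{gr}$. By (O1), the functors compose
as Definition~\ref{d1} requires, and the Grothendieck groups become modules over
$\Z[S_n]$ and $\cH_n$ respectively.

The Cartan matrix of $\cC_\mu$ is a principal submatrix of the positive definite
matrix $DD^T$. So it has non-zero determinant, as does the graded Cartan matrix,
which specializes to it. The classes of the $P^\mu(w)$, $w\in R$, are therefore a
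$\Z$-basis of $K_0^P(\cC_\mu)$ and an $\A$-basis of $K_0^P(\cC_\mu^{gr})$. By \eqref{act} and
Step~2, sending them to the classes of the same modules in parabolic category
$\cO$ gives the required isomorphisms
\[
K_0^P(\cC_\mu)\cong\cS(\la'),\qquad K_0^P(\cC_\mu^{gr})\cong\tS(\la').
\]

Finally, for a simple reflection $s$, adjunction in $\cC_\mu^{gr}$ gives
\[
\Hom\bigl(P^\mu(x)\langle k\rangle,\theta_s\bar L(y)\bigr)\cong
\Hom\bigl(\theta_sP^\mu(x)\langle k\rangle,\bar L(y)\bigr).
\]
The coefficients in \eqref{mult} are invariant under $v\mapsto v^{-1}$. So the matrix
of $\theta_s$ on simple objects is the transpose of its matrix on projectives:
\[
[\theta_s\bar L(y)]=
\begin{cases}
0, & ys>y,\\
(v+v^{-1})[\bar L(y)]+\sum_{x\in R,\ xs>x}m(x,y)[\bar L(x)], & ys<y.
\end{cases}
\]
With $q^{1/2}=v^{-1}$ and $T_s=v^{-1}H_s$, this is the formula which in \cite{KL} defines
the module of the $S_n$-graph with vertex set $R$, labels $I_y=\{s: ys>y\}$ and edge
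weights $m(x,y)$.
\end{proof}

\begin{example}\label{ex1}
{\bf The two-dimensional representation of $S_3$.}
For $\mu=(2,1)$ we have $u=s_1$, $c=(1,2,1)$, $J=S_3\setminus\{e\}$ and
$R=\{s_2,s_2s_1\}$. The basis found in Step~2 is
\[
[P^\mu(s_2s_1)]=z=(2,1,1)+v\,(1,2,1),\qquad
[P^\mu(s_2)]=z\uH_{s_2}=(1,2,1)+v\,(1,1,2).
\]
The Cartan matrix of $\cC_\mu$ is
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, so $K_0^P(\cC_\mu)$ has
index $3$ in $K_0(\cC_\mu)$. The $s_1$-fixed vectors of $K_0(\cC_\mu)$ are the multiples of
$[P^\mu(s_2s_1)]$. They generate the smaller lattice and not the larger one, so the
two lattices are not isomorphic.
\end{example}

\begin{remark}\label{r1}
Two mutually dual lattices are called Specht modules in the literature. Ours is
the cell module of the Murphy basis (\cite{Mu}, \cite[Chapter~3]{Mat2}). Indeed,
that module is $(\uH_u\cH_n+I)/I$, where $I$ is the two-sided ideal generated by the
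elements \eqref{sym} for the partitions $\sigma\rhd\nu$, and it is free of rank $f^\la$.
Since $\la\rhd\sigma'$, Lemma~\ref{l1}(a) applied to $\sigma'$ gives $N^\la I=0$. So
$h\mapsto ch$ maps this module onto $\tS(\la')$, and the map is bijective because the
ranks agree. The Specht modules of \cite{Ja,DJ} are the dual lattices. By the
transposition in Step~4, they are categorified by $K_0$ in place of $K_0^P$.
\end{remark}

\section{The projective-injective modules}\label{s5}

Injectivity played no part in the proof above. To connect the theorems with the
description in the introduction, we derive Irving's classification for
$\cO_0^\mu$. The method, translation from a semisimple singular block, is due to
Irving and to Irving and Shelton (\cite{Ir,IS}); see also \cite{MS}.

\begin{prop}[\cite{Ir}]\label{p1}
For $w\in S(\mu)$, the module $P^\mu(w)$ is injective in $\cO_0^\mu$ if and only if
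$w\in R=\cR(w_\mu)$.
\end{prop}

\begin{proof}
The functor $\theta_u$ is translation to an integral block with stabilizer $S_\nu$,
followed by translation back. These two functors are exact and biadjoint, and
they preserve $\mathfrak{p}_\mu$-local finiteness. The $\rho$-shifted highest weights
of the singular block are the rearrangements of a sequence whose $j$-th largest
value occurs $\nu_j$ times. Such a weight gives a $\mathfrak{p}_\mu$-locally finite
simple module exactly when it decreases strictly along each block of $\mu$. It is
then determined by specifying, for each $j$, the $\nu_j$ blocks which contain the
$j$-th value. By the case of equality in \eqref{count}, these must be the $\nu_j$
largest blocks.

So the singular parabolic category has a single simple object. It is semisimple,
because simple modules in $\cO$ have no self-extensions. Translation back has an
exact left adjoint, so $\theta_uM$ is injective in $\cO_0^\mu$ for every $M\in\cO_0^\mu$.
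By (O1) the modules $\theta_y\theta_u\theta_x\Delta^\mu(e)$ are injective as well, and so
are their summands $P^\mu(w)$, $w\in R$.

For the converse, consider the modules which embed in an object of $\add(P_\mu)$. By
\eqref{act}, this class is stable under projective functors, and by (O4) it
contains some $\Delta^\mu(x)$. If $xs<x$, then $xs\in S(\mu)$, and there is the standard
exact sequence
\[
0\to\Delta^\mu(xs)\to\theta_s\Delta^\mu(x)\to\Delta^\mu(x)\to0 .
\]
By induction the class contains $\Delta^\mu(e)$, and hence every
$P^\mu(w)=\theta_w\Delta^\mu(e)$. If $P^\mu(w)$ is injective, its embedding splits, so
$w\in R$.
\end{proof}

\begin{remark}\label{r2}
In the ungraded setting one may replace $\uH_w$ by the class of the indecomposable
projective $P(w)$ in $K_0(\cO_0)=\Z[S_n]$. Then (O1)--(O4) and \eqref{sym} at $v=1$
follow from \cite{BG,RC} alone. Steps~1 and~2 and the proof of
Proposition~\ref{p1}, read with the index set $R$, go through unchanged. Thus the
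Kazhdan-Lusztig theorem is not needed to prove that the classes of the
indecomposable projective-injective modules of $\cO_0^\mu$ form a $\Z$-basis of
$\cS(\la')$.
\end{remark}

\end{document}
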